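# Weak solutions of infinitely degenerate quasilinear equations are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rios, Sawyer and Wheeden proved that *continuous* weak solutions of certain infinitely degenerate quasilinear equations are smooth. We remove the continuity assumption, in every dimension and for every rate of vanishing allowed by their theorem. We also remove their diagonal, subordination and sign conditions, allow a drift, and reach the sharp Kusuoka–Stroock threshold. If the structure conditions are uniform in the unknown, boundedness need not be assumed either.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$. We study
$$\operatorname{div}\big(A(x,w)\nabla w\big)+\gamma(x,w)\cdot\nabla w+f(x,w)=0,\tag{1.1}$$
where $A,\gamma,f$ are smooth on $\Omega\times\mathbb R$ and $A$ is symmetric and nonnegative. Put
$$a=A(\cdot,0),\qquad \sigma=a^{1/2},\qquad k=\lambda_{\min}(a),\qquad L=\operatorname{div}(a\nabla\,\cdot\,).$$
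The matrix $\sigma$ is locally Lipschitz. Let $H_\sigma$ be the space of $w\in L^2_{\rm loc}$ with $\sigma\nabla w\in L^2_{\rm loc}$ in the sense of distributions. Under the hypotheses below, $A(x,w)\nabla w$ and $\gamma(x,w)\cdot\nabla w$ are linear functions of $\sigma\nabla w$ with locally bounded coefficients. A *weak solution* is a $w\in H_\sigma$ satisfying (1.1) in distributions.

### Previous results

Fediĭ [F] showed that $\partial_1^2+b(x_1)\partial_2^2$ is hypoelliptic whenever $b$ is smooth and positive for $x_1\neq0$. For $\partial_1^2+b(x_1)\partial_2^2+\partial_3^2$, Kusuoka and Stroock [KuS] found the sharp condition $x_1\log b(x_1)\to0$. See [Mo, BM, Ch] for the further linear theory.

The main quasilinear result is due to Rios, Sawyer and Wheeden [RSW]. They prove that every **continuous** weak solution of (1.1) is smooth under the following assumptions.

- $A$ is comparable to $\operatorname{diag}(k^1,\dots,k^n)$, with $\max_i k^i>0$.
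- Each point lies in the middle third of arbitrarily small coordinate boxes such that, for every $i$, $k^i>0$ on all faces parallel to the $i$-th axis.
- $|A_z\xi|^2\le C(\min_ik^i)\,\xi\cdot A\xi$, and $\nabla_xA$ and $\nabla_{x,z}A_z$ satisfy subordination conditions.
- $\gamma=0$, $\ f\operatorname{sign}z\le0$ and $f_z\le 0$.

They note that the continuity assumption prevents them from fully recovering Fediĭ's theorem, and that the Kusuoka–Stroock operator is not covered.

Later work sought to supply the missing continuity, allowing measurable coefficients. For homogeneous equations with $A\approx\operatorname{diag}(1,\dots,1,b(x_1))$, Korobenko, Rios, Sawyer and Shen [KRSS1] proved continuity when $b$ satisfies certain structure conditions and
$$b(x_1)\ge |x_1|^{2(\log\log\log(1/|x_1|))^\tau},\qquad\tau<1 .$$
They proved local boundedness for $b=\exp(-2|x_1|^{-\tau})$, $\tau<1$. Continuity for inhomogeneous planar equations, under a similar triple-logarithmic restriction, is proved in [KRSS2]. In the plane, Korobenko and Sawyer [KS] removed the restriction on the rate for local boundedness in the homogeneous case. Their continuity theorem covers only linear equations with coefficients depending on $x_1$ alone.

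To my knowledge, smoothness of bounded weak solutions was therefore not known even for
$$w_{xx}+\big(e^{-1/x^2}(2+\sin w)\,w_y\big)_y=0 .$$

### New results

A *cutoff at $x_0$* is a function $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ near $x_0$. We use two hypotheses.

**(S)** Locally uniformly on $\Omega\times\mathbb R$,
$$|A_z\xi|^2\le C\lambda_{\min}(A)\,\xi\cdot A\xi,\qquad |\gamma\cdot\xi|^2+|\gamma_z\cdot\xi|^2\le C\,\xi\cdot A\xi .$$

**(N)** For every $x_0\in\Omega$ and $M\ge1$ there are cutoffs $\psi$ at $x_0$, of arbitrarily small support, with the following property. For all large $\lambda$ there is $\chi_\lambda\in C^2(\mathbb R^n)$ with $|\chi_\lambda|\le1$, $|\nabla\chi_\lambda|+|\nabla^2\chi_\lambda|\le\lambda$ and
$$L\chi_\lambda+\lambda k\ \ge\ M\big(1+(\log\lambda)^2|\sigma\nabla\psi|^2+(\log\lambda)|L\psi|\big)\quad\text{on }\operatorname{supp}\psi.\tag{1.2}$$

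**Theorem 1.** *Assume (S) and (N). Then every locally bounded weak solution of (1.1) is smooth. For $\Omega''\Subset\Omega'\Subset\Omega$, the norm $\|w\|_{C^m(\Omega'')}$ is bounded in terms of $m,\Omega',\Omega''$, the coefficients and $\|w\|_{L^\infty(\Omega')}$.*

**Theorem 2.** *Assume in addition that, locally in $x$ and uniformly in $z\in\mathbb R$,*
$$C^{-1}a\le A\le Ca,\qquad |(A-a)\xi|\le C\sqrt k\,|\sigma\xi|,\qquad|\gamma\cdot\xi|\le C|\sigma\xi|,\qquad |f|\le C.\tag{U}$$
*Then every weak solution is locally bounded, and hence smooth.*

**Proposition 3.** *Condition (N) holds at $x_0$ in each of the following cases.*

*(a) $a(x_0)\ne0$, and there are cutoffs $\psi$ at $x_0$ of arbitrarily small support with $|\sigma\nabla\psi|^2\le C_\psi k$.*

*(b) There is a smooth function $d$ with $d(x_0)=0$ and $\sigma\nabla d(x_0)\neq0$ such that, on a fixed neighbourhood of $x_0$, $k\ge c_\varepsilon e^{-\varepsilon/|d|}$ for every $\varepsilon>0$, with $c_\varepsilon>0$.*

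*The hypotheses of [RSW] imply (S), and they imply (a) at every point.*

**Corollary 4.** *Let $b(x,z)\geq0$ be smooth, with $|b_z|\le Cb$ locally.*

*(i) In the plane, all bounded local weak solutions of $\partial_1^2w+\partial_2(b(x,w)\partial_2w)=0$ are smooth if and only if $b(\cdot,0)$ vanishes identically on no horizontal segment.*

*(ii) Suppose $b=b(x_1,z)$ is positive for $x_1\ne0$. If $x_1\log b(x_1,0)\to0$ as $x_1\to0$, then all bounded local weak solutions of*
$$\partial_1^2w+\partial_2(b(x_1,w)\partial_2w)+\partial_3^2w=0$$
*are smooth. The limit condition is necessary when $b$ is independent of $z$ and is a nondecreasing function of $|x_1|$.*

To my knowledge, the sufficiency in (ii) is new even for continuous solutions. An example in [RSW, §3] shows that $|b_z|\le Cb$ cannot be weakened to $|b_z|\le Cb^{1-\varepsilon}$ in (i). Our results are interior and need smooth coefficients, so they do not contain the rough-coefficient theorems quoted above.

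**Method.** The main new step is Hölder continuity (§3). We regularize $\pm w$ by the Cole–Hopf formula and treat the variance of the Gaussian as an extra variable. We then double the space variables as in Ishii–Lions [IL], with a convex perturbation of Bernstein type. In §4 we combine paralinearization in the spirit of Bony [Bo] with weights of variable order, as in the linear theory [Mo, Ch]. Section 5 is a De Giorgi iteration with variable levels. The bounded weights in (N) are modelled on Catlin's property (P).

The proofs use no result of [RSW], and in particular not its gradient estimate in terms of $\sup|w|$. In the arXiv version, a smallness assumption in the proof of that estimate is removed by rescaling $w$. I could not justify this step, because $\sup|w|$ times the bound for $A_z$ is invariant under the rescaling. Theorem 1 proves such an estimate independently.

## 2. Preliminaries

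We write $\|\cdot\|$ for the $L^2$ norm and $\|u\|_\sigma=\|u\|+\|\sigma\nabla u\|$. Auxiliary symbols are local to each section. We use the following standard facts.

- The square root of a nonnegative symmetric $C^2$ matrix function is locally Lipschitz [SV, Theorem 5.2.3]. In the scalar case this is Glaeser's inequality $|\nabla F|\lesssim\sqrt F$.
- For symmetric matrices, $\|F(S)-F(S')\|_{HS}\le\operatorname{Lip}(F)\|S-S'\|_{HS}$.
- By Friedrichs' lemma [Fr], mollifications of $u\in H_\sigma$ converge to $u$ locally in $\|\cdot\|_\sigma$. This justifies the product and chain rules and the test functions used below. Since $\sqrt k|\xi|\le|\sigma\xi|$ and $\sqrt k$ is Lipschitz, it also gives $\sqrt k\,u\in H^1_{\rm loc}$.

Put $\beta(x,z)=\operatorname{div}_xA(x,z)+\gamma(x,z)$.

**Lemma 5.** *Under (S), locally uniformly,*
$$\xi\cdot A\xi\approx|\sigma\xi|^2,\qquad|A_z\xi|\lesssim\sqrt k\,|\sigma\xi|,\qquad|\beta_z\cdot\xi|\lesssim|\sigma\xi|,\tag{2.1}$$
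$$|A(x,z)^{1/2}-A(y,z')^{1/2}|\lesssim|x-y|+\sqrt{k(x)}\,|z-z'|,\tag{2.2}$$
$$|\xi\cdot\partial_{x_l}A\,\eta|\lesssim|\sigma\xi||\eta|+|\xi||\sigma\eta|.\tag{2.3}$$
*Moreover, at each point $\partial_{x_l}A=\sigma E_l+E_l\sigma$ with $E_l$ symmetric and bounded.*

*Proof.* By (S), $|\xi\cdot A_z\xi|\lesssim\xi\cdot A\xi$. Gronwall's inequality gives the first two statements of (2.1).

For unit vectors $\xi,\eta$, the function $x\mapsto C\xi\cdot a\xi+\eta\cdot A_z\xi$ is nonnegative and $\lesssim|\sigma\xi|^2$. Glaeser's inequality, applied to it and to $\xi\cdot a\xi$, gives $|\partial_{x_l}A_z\xi|\lesssim|\sigma\xi|$. This proves the bound on $\beta_z$.

In (2.2) only the dependence on $z$ needs proof. Let $\xi,\xi'$ be unit eigenvectors of $S=A(x,z)^{1/2}$ and $S'=A(x,z')^{1/2}$, with eigenvalues $s,s'$. Then $\xi\cdot(S-S')\xi'=(s-s')\,\xi\cdot\xi'$, and
$$(s+s')\,|\xi\cdot(S-S')\xi'|=|\xi\cdot(S^2-S'^2)\xi'|\lesssim\sqrt k\,s\,|z-z'|.$$
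This gives (2.2).

Taking difference quotients in $A=S^2$ gives (2.3). Finally, in an eigenbasis of $\sigma$ with eigenvalues $s_i$, set $E_l^{ij}=\partial_{x_l}A^{ij}/(s_i+s_j)$, with $0/0=0$. ∎

**Lemma 6.** *If (1.2) holds and $u\in H_\sigma$ is supported in $\operatorname{supp}\psi$, then*
$$M\int\big(1+(\log\lambda)^2|\sigma\nabla\psi|^2\big)u^2\le e^2\Big(\|\sigma\nabla u\|^2+\lambda\int ku^2\Big).$$

*Proof.* Write $\chi=\chi_\lambda$. Multiply (1.2) by $e^{\chi}u^2$ and use
$$\int e^\chi u^2L\chi=-\int e^\chi\big(u^2|\sigma\nabla\chi|^2+2u\,\sigma\nabla u\cdot\sigma\nabla\chi\big)\le\int e^\chi|\sigma\nabla u|^2.\qquad∎$$

**Localization.** Let $w$ be a weak solution bounded on $\Omega'$, and let $\Omega''\Subset\Omega_0\Subset\Omega'$. Take $\zeta,\zeta_1\in C_c^\infty(\Omega';[0,1])$ with $\zeta=1$ on $\Omega_0$ and $\zeta_1=1$ near $\operatorname{supp}\zeta$. Testing (1.1) with $\zeta^2w$ bounds $\|\zeta w\|_\sigma$.

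Replace $w$ by $\zeta w$ and $(A,\gamma,f)$ by $\zeta_1^2(A,\gamma,f)$, which preserves (S). Then rescale the unknown. In §§3–4 we may thus assume:

- $w$ and the coefficients are defined for all $x\in\mathbb R^n$ and have compact support in $x$;
- $|w|\le1$ and $\|w\|_\sigma\lesssim1$;
- (1.1) and (N) hold in $\Omega_0$.

All constants in §§3–4 depend on $w$ only through the original bound for $\|w\|_{L^\infty(\Omega')}$.

## 3. Hölder continuity

Fix a ball $B(x_0,4r)\subset\Omega_0$. For $0<D\le1$ and $|z|\le1$ set
$$h(z)=\frac{5-z^2}{4}\in[1,\tfrac54],\qquad g_\pm(z)=\pm z-Dh(z).$$
Then $\frac12\le|g_\pm'|\le\frac32$ and $g_\pm''=D/2$.

Let $G_t$ be the centred Gaussian density with covariance $t$ times the identity. For a constant $K\ge2$, put $\Lambda=K/D$ and
$$U_\pm(x,t)=\frac1\Lambda\log\int e^{\Lambda g_\pm(w(y))}G_t(y-x)\,dy.$$
These functions are smooth for $t>0$ and take values in $g_\pm([-1,1])$. They tend to $g_\pm(w(x))$ as $t\to0$ at Lebesgue points of $w$. Also,
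$$\Delta U_\pm=2\partial_tU_\pm-\Lambda|\nabla U_\pm|^2\le2\partial_tU_\pm.\tag{3.1}$$

### 3.1. A differential inequality

**Lemma 7.** *There are $K\ge2$ and $C$ with the following property. Let $x\in B(x_0,2r)$, $0<\rho\le D\le 1$ and $0<\sqrt t\le\rho/(400K)$. Fix a sign, and write $g=g_\pm$, $U=U_\pm(x,t)$, $q=\nabla U_\pm(x,t)$. Define $c\in[-1,1]$ by $g(c)=U$. Suppose that*

1. *$|w(y)-c|\le50D(1+|y-x|/\rho)$ for a.e. $y\in\mathbb R^n$;*
2. *$\Lambda(g(w)-U)\le1$ a.e. in $B(x,\rho/4)$;*
3. *$\Lambda\sqrt t\,|q|\le1$.*

*Let $\tilde x=x+\Lambda tq$. Then, for every $c'\in[-1,1]$ with $|c'-c|\le50D$,*
$$A(\tilde x,c):\nabla^2U+\beta(x,c')\cdot q\pm f(x,c')\ \ge\ -C\Big(D+k(x)\Big(\frac{|q|^2}D+\frac D{\rho^2}\Big)\Big).\tag{3.2}$$

*Proof.* Constants in this proof are independent of $K$. Define the following functions of $y$:
$$Y=1+\frac{|y-x|}{\sqrt t},\qquad u=g(w)-U-q\cdot(y-x),$$
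$$\mathcal G=e^{\Lambda q\cdot(y-x)}G_t(y-x),\qquad\mu=e^{\Lambda u}\mathcal G=e^{\Lambda(g(w)-U)}G_t(y-x).$$
Then $\int\mu=1$, and $\mathcal G$ is a constant multiple of $G_t(y-\tilde x)$, with $|\tilde x-x|\le\sqrt t$. Hypotheses 1 and 2 and the bound on $t$ give $\Lambda(g(w)-U)\le Y$. Hence, for each $m$,
$$\int Y^m(\mu+\mathcal G)\lesssim1,\qquad|\nabla^m\mathcal G|\lesssim t^{-m/2}Y^m\mathcal G.$$
We shall also use
$$|w-c|+|w-c'|\lesssim DY,\qquad k(y)\lesssim k(x)+tY^2,\qquad\sqrt t\le D,\qquad\sqrt t|q|\le\Lambda^{-1}\le D.$$
Put
$$I=\int|\sigma\nabla w|^2\mu,\qquad J=\int|\sigma\nabla u|^2\mu,\qquad \mathbf A=A(y,w(y)),\qquad\mathcal M=-\int e^{\Lambda u}\mathbf A\nabla u\cdot\nabla\mathcal G.$$

*Step 1: testing the equation.* Test (1.1) with $g'(w)\mu$ times a fixed cutoff equal to $1$ on $B(x_0,3r)$. For $|y-x|\ge r$ we have $\mu\lesssim t^2$, so omitting the cutoff costs $O(\Lambda t)=O(D)$. Now use
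$$g'(w)\nabla w=\nabla u+q,\qquad\nabla\mu=\Lambda\mu\nabla u+e^{\Lambda u}\nabla\mathcal G,$$
and integrate the term $\mathbf Aq\cdot\nabla\mu$ by parts. This gives
$$\begin{aligned}\mathcal M+\int\big(\beta(y,w)\cdot q+g'(w)f(y,w)\big)\mu
={}&\Lambda\int\mathbf A\nabla u\cdot\nabla u\,\mu+\frac D2\int\mathbf A\nabla w\cdot\nabla w\,\mu\\&-\int(q\cdot A_z\nabla w+\gamma\cdot\nabla u)\mu+O(D).\end{aligned}$$
By (2.1), the last integral is $O\big(I^{1/2}(\sqrt{k(x)}|q|+D)+J^{1/2}\big)$.

Since $|\sigma(y)q|\lesssim|\sigma\nabla u|+|\sigma\nabla w|$, (2.1) also shows that the integral on the left equals
$$\beta(x,c')\cdot q\pm f(x,c')+O\big(D(1+I^{1/2}+J^{1/2})\big).$$
Young's inequality therefore yields, for some $c_1>0$,
$$\mathcal M+\beta(x,c')\cdot q\pm f(x,c')\ge c_1\Lambda J-C\big(D+k(x)|q|^2/D\big).\tag{3.3}$$

*Step 2: freezing $y$.* Let $\varphi=(e^{\Lambda u}-1)/\Lambda$. Differentiating the identity
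$$\int e^{\Lambda u(y)}\mathcal G(y-\xi)\,dy=\exp\big(\Lambda(U_\pm(x+\xi,t)-U-q\cdot\xi)\big)$$
at $\xi=0$ gives
$$\int\varphi\,\nabla\mathcal G=0,\qquad\int\varphi\,\nabla^2\mathcal G=\nabla^2U.$$
Let $E_l$ be the matrices of Lemma 5 at $(\tilde x,c)$, and put $Z=2\sum_l(y-\tilde x)_lE_l\nabla\mathcal G$. Then $|Z|\lesssim Y^2\mathcal G$ and $\sqrt t|\nabla Z|\lesssim Y^3\mathcal G$. Taylor expansion at $\tilde x$ gives, with a constant vector $\xi_0$,
$$\operatorname{div}(A(y,c)\nabla\mathcal G)=A(\tilde x,c):\nabla^2\mathcal G+\xi_0\cdot\nabla\mathcal G+\operatorname{div}(\sigma(\tilde x)Z)+O(Y^4\mathcal G).$$
As $\sigma$ is Lipschitz, we may replace $\sigma(\tilde x)$ by $\sigma(y)$ within the same error.

Multiply by $\varphi$ and integrate by parts. Since $|\varphi|\mathcal G\le(\mu+\mathcal G)/\Lambda$ and $|\sigma\nabla\varphi|\mathcal G=|\sigma\nabla u|\mu$, we obtain
$$-\int e^{\Lambda u}A(y,c)\nabla u\cdot\nabla\mathcal G=A(\tilde x,c):\nabla^2U+O(J^{1/2}+D).\tag{3.4}$$

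*Step 3: freezing $w$.* By (2.1), $\mathcal M$ differs from the left side of (3.4) by $O(J^{1/2}X^{1/2})$, where
$$X=\frac1t\int k(y)|w-c|^2Y^2\mu.$$
We claim that
$$X\lesssim J+k(x)|q|^2+D^2+k(x)D^2/\rho^2.\tag{3.5}$$
On $|y-x|\ge\rho/4$ we have $1/t\le16Y^2/\rho^2$. This region contributes $O(D^2(k(x)+t)/\rho^2)$, which is acceptable.

For the other region put $F=e^{\Lambda(g(w)-U)/2}$ and $v=\sqrt{k}\,(F-1)$. Let $\|\cdot\|_G$ and $\operatorname{Var}$ refer to the measure $G_t(y-x)dy$. We have $|w-c|\le2|g(w)-U|$, and $|s|e^{s/2}\lesssim|e^{s/2}-1|$ for $s\le1$. By hypothesis 2, this region contributes at most $C\|Yv\|_G^2/(t\Lambda^2)$.

We use the Gaussian inequalities
$$\operatorname{Var}v\le t\|\nabla v\|_G^2,\qquad\|Yv\|_G^2\lesssim\|v\|_G^2+t\|\nabla v\|_G^2.$$
The first is Poincaré's inequality. The second follows by integrating $\operatorname{div}((y-x)v^2G_t(y-x))$.

Since $F\ge0$ and $\|F\|_G=1$, the mean $\bar F$ lies in $[0,1]$. So $\|F-1\|_G^2=2(1-\bar F)\le2\operatorname{Var}F$. Also $\|v-\sqrt{k(x)}(F-1)\|_G^2\lesssim t$. Hence $\|v\|_G^2\lesssim\operatorname{Var}v+t$, and
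$$t^{-1}\|Yv\|_G^2\lesssim\|\nabla v\|_G^2+1\lesssim\Lambda^2\int k|\nabla u+q|^2\mu+1\lesssim\Lambda^2\big(J+k(x)|q|^2\big)+1.$$
This proves (3.5).

By (3.3)–(3.5), the left side of (3.2) is at least
$$(c_1\Lambda-C)J-CJ^{1/2}-C\big(D+k(x)|q|^2/D+k(x)D/\rho^2\big).$$
Choose $K$ with $c_1K\ge C+1$. The first two terms then sum to at least $J/D-CJ^{1/2}\ge-C^2D$. ∎

### 3.2. Decay of oscillation

Fix $K$ as in Lemma 7. Given a cutoff $\psi$ and $N=\log\lambda$, let $P(D,\rho,m)$ be the statement that
$$w(y)-w(y')\le D\big(h(w(y))+h(w(y'))\big)$$
for all Lebesgue points $y,y'\in\{N\psi>m\}$ with $|y-y'|\le\rho$.

**Lemma 8.** *There are $\nu,\theta\in(0,\frac12)$, a cutoff $\psi$ at $x_0$, and $\lambda_0$, such that*
$$P(D,\rho,m)\ \Longrightarrow\ P((1-\nu)D,\theta\rho,m+2)$$
*whenever $\lambda\ge\lambda_0$, $m\ge0$, $\lambda^{-1}\le D\le1$ and $0<\rho\le\lambda^{-3}$.*

*Proof.* The parameters are chosen in this order:

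- a large $H\ge1$, in Step 4;
- a small $\nu\le1/(9K)$, in Step 3;
- a small $\theta\le\min(\nu,1/(400K))$, in Step 1;
- a large $M$, in Step 4;
- $\psi$ from (N), supported in $B(x_0,r)$, and finally $\lambda_0$.

The constants $C,c_2$ below are independent of these parameters. Put
$$\ell=\theta\rho,\qquad T=\ell^2/H^2,\qquad\Sigma=\{N\psi\ge m+1\}.$$

*Step 1: upper bounds.* For $x\in\Sigma$ let $s_\pm=\operatorname{ess\,sup}_{B(x,\rho/2)}g_\pm(w)$. The ball of radius $d=1/(N\|\nabla\psi\|_\infty)$ about $x$ lies in $\{N\psi>m\}$, and $Dd/\rho\ge1$ for large $\lambda$. Thus $P(D,\rho,m)$ gives $s_++s_-\le0$ and
$$|g_\pm(w(y))-s_\pm|\le8D(1+|y-x|/\rho)\quad\text{for a.e. }y\in\mathbb R^n.\tag{3.6}$$
Indeed, for $|y-x|<d$ use a chain of Lebesgue points with steps shorter than $\rho$. For $|y-x|\geq d$ use $|w|\le1$.

Let $|x'-x|\le3\ell$. Then $g_\pm(w)\le s_\pm$ a.e. on $B(x',\rho/4)$, so (3.6) gives
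$$\Lambda(g_\pm(w(y))-s_\pm)\le50K|y-x'|/\rho\quad\text{for a.e. }y.\tag{3.7}$$
Choose $\theta$ so small that $\int e^{50K\theta|y|}G_1(y)\,dy\le e^{K\nu/2}$. Then
$$U_\pm(x',t)\le s_\pm+\nu D/2\qquad(0<t\le T).\tag{3.8}$$

*Step 2: a maximum point.* Fix a smooth $\Theta\ge0$ equal to $9$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$\Pi=e-e^{\chi_\lambda}+\Theta(N\psi-m)\ge0.$$
For large $\lambda$ we have $|\nabla\Pi|+|\nabla^2\Pi|\le\lambda^3\le1/\ell$. For $x\in\Sigma$, $|x-y|\le3\ell$ and $0<t\le T$, define
$$\Phi(x,y,t)=\frac{U_+(x,t)+U_-(y,t)}{\nu D}-\frac{|x-y|^2}{\ell^2}-\Big(1-\frac tT\Big)-\Pi(x)-\frac\varepsilon t.$$

Suppose the conclusion fails. Then there are Lebesgue points $x,y\in\{N\psi>m+2\}$ with $|x-y|\le\ell$ and $g_+(w(x))+g_-(w(y))>-\frac52\nu D$. Taking $t$ small and then $\varepsilon>0$ small gives $\sup\Phi>-8$.

Because of the term $\varepsilon/t$, the supremum is attained. From now on $(x,y,t)$ is a maximum point, and $s_\pm$ refer to this $x$.

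By (3.8), $|x-y|^2/\ell^2+\Pi(x)<9$. So $|x-y|<3\ell$ and $x$ is interior to $\Sigma$. Write $U_+=U_+(x,t)$ and $U_-=U_-(y,t)$. We have $U_++U_-\ge-8\nu D$. Together with (3.8) and $s_++s_-\le0$, this gives
$$s_++s_-\ge-9\nu D,\qquad U_\pm\ge s_\pm-9\nu D.\tag{3.9}$$

*Step 3: $t<T$.* At every point of $\mathbb R^n$,
$$(g_+(w)-s_+)+(g_-(w)-s_-)\le-2D+9\nu D\le-D.$$
So at every point one of the two numbers $e^{\Lambda(g_\pm(w)-s_\pm)}$ is at most $1/e$. Their majorants from (3.7) are at least $1$. If $t=T$, it follows that
$$2e^{-9K\nu}\le\sum_\pm e^{\Lambda(U_\pm-s_\pm)}\le2e^{K\nu/2}-\frac12\int\min\big(G_T(\cdot-x),G_T(\cdot-y)\big).$$
Since $|x-y|\le3H\sqrt T$, the last integral has a positive lower bound depending only on $H$. This is impossible when $\nu$ is small in terms of $K$ and $H$.

*Step 4: an interior maximum is impossible.* The first-order conditions give
$$q_+:=\nabla U_+=\nu D\Big(\frac{2(x-y)}{\ell^2}+\nabla\Pi\Big),\qquad q_-:=\nabla U_-=-\nu D\,\frac{2(x-y)}{\ell^2},$$
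so $|q_\pm|\le7\nu D/\ell$. They also give $\partial_tU_++\partial_tU_-\le-\nu D/T$. By (3.1),
$$\Delta U_++\Delta U_-\le-2\nu DH^2/\ell^2.\tag{3.10}$$

Define $c_\pm$ by $g_\pm(c_\pm)=U_\pm$. By (3.6), (3.8), (3.9) and $9K\nu\le1$, the hypotheses of Lemma 7 hold for $U_+$ at $x$ and for $U_-$ at $y$. The same bounds give $|c_+-c_-|\le50D$.

Put $A_+=A(\tilde x,c_+)$ and $A_-=A(\tilde y,c_-)$, where $\tilde x=x+\Lambda tq_+$ and $\tilde y=y+\Lambda tq_-$. Both points lie within $4\ell$ of $x$. Let
$$\mathcal T=\frac{A_+:\nabla^2U_++A_-:\nabla^2U_-}{\nu D}.$$
Below, $k,a,\sigma,\Pi$ are evaluated at $x$.

Add the two inequalities (3.2), taking $c'=c_+$ in both. The terms with $f$ cancel up to $O(\ell)=O(D)$. By (S) and (2.1),
$$\beta(x,c_+)\cdot q_++\beta(y,c_+)\cdot q_-=\nu D\big(\operatorname{div}a\cdot\nabla\Pi+O(1+|\sigma\nabla\Pi|)\big).$$
Using $\theta\le\nu$, we obtain
$$\mathcal T+\operatorname{div}a\cdot\nabla\Pi\ge-C\big(\nu^{-1}+|\sigma\nabla\Pi|+k/\ell^2\big).\tag{3.11}$$

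For an upper bound, let $\kappa=\frac12\min_\pm\lambda_{\min}(A_\pm)$ and $S_\pm=(A_\pm-\kappa\,\mathrm{Id})^{1/2}$. Then
$$c_2k-C\ell^2\le\kappa\le C(k+\ell^2)$$
for some $c_2>0$. The function $s\mapsto\sqrt{s^2-\kappa}$ is $\sqrt2$-Lipschitz on $[\sqrt{2\kappa},\infty)$. So (2.2) gives
$$|S_+-S_-|+|S_+^2-a|\lesssim\ell+\sqrt k.$$
The Hessian of $\Phi$ in $(x,y)$ is nonpositive. Evaluate it on the vectors $(S_+e_i,S_-e_i)$ and sum over $i$:
$$\frac{S_+^2:\nabla^2U_++S_-^2:\nabla^2U_-}{\nu D}\le S_+^2:\nabla^2\Pi+\frac{2\|S_+-S_-\|_{HS}^2}{\ell^2}\le a:\nabla^2\Pi+C\Big(1+\frac k{\ell^2}\Big).$$
Add $\kappa/(\nu D)$ times (3.10), and compare with (3.11). The result is
$$(2c_2H^2-C)\frac k{\ell^2}-L\Pi-C|\sigma\nabla\Pi|\le C(H^2+\nu^{-1}).\tag{3.12}$$

Choose $H$ so that $2c_2H^2-C\ge1$. Since $Le^\chi=e^\chi(L\chi+|\sigma\nabla\chi|^2)$, (1.2) gives, for large $M$,
$$-L\Pi-C|\sigma\nabla\Pi|\ge e^{\chi_\lambda}L\chi_\lambda-C\big(1+N^2|\sigma\nabla\psi|^2+N|L\psi|\big)\ge\frac Me-C-e\lambda k.$$
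As $\ell^{-2}\ge e\lambda$, this contradicts (3.12) when $M$ is large in terms of $H$ and $\nu$. ∎

The statement $P(1,\lambda^{-3},0)$ is trivially true. Apply Lemma 8 a total of $i=\lfloor N/3\rfloor$ times, which is allowed because $(1-\nu)^i\ge1/\lambda$. For Lebesgue points in $\{\psi=1\}$ we get
$$|y-y'|\le\theta^i\lambda^{-3}\quad\Longrightarrow\quad|w(y)-w(y')|\le\tfrac52(1-\nu)^i.$$
Both $\theta^i\lambda^{-3}$ and $(1-\nu)^i$ are comparable to fixed negative powers of $\lambda$, and $\lambda\ge\lambda_0$ is arbitrary. Hence **$w$ is Hölder continuous near $x_0$**, with a uniform estimate.

## 4. Smoothness: proof of Theorem 1

By §3 and a further localization, we may assume that $w$ is bounded in $C^\alpha(\mathbb R^n)$ for some $0<\alpha<1$.

Let $S_j$ be the Fourier multiplier with symbol $\phi(2^{-j}\xi)$, where $\phi$ is smooth, radial, equal to $1$ on $|\xi|\le1$ and to $0$ on $|\xi|\ge2$. Put $\Delta_j=S_j-S_{j-1}$ and $w_j=\Delta_jw$.

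For a function $\kappa$ write $\kappa_j(x)=2^{jn}\kappa(2^jx)$. The symbol $\mathcal K_j$ denotes convolution with $\kappa_j$ for some nonnegative, rapidly decreasing $\kappa$, which may change from line to line. For Schwartz $\kappa$ we have
$$|\sigma\nabla(\kappa_j*u)|\le\mathcal K_j(|\sigma\nabla u|+|u|),\qquad\sqrt k\,|w_j|\le2^{-j}\mathcal K_j(|\sigma\nabla w_j|+|w_j|).\tag{4.1}$$
The first inequality follows by integrating by parts the term containing $\sigma(x)-\sigma(y)$. For the second, write $w_j=2^{-j}\sum_i\kappa^{(i)}_j*\partial_iw_j$ with Schwartz kernels $\kappa^{(i)}$. Then use that $\sqrt k$ is Lipschitz and that $2^{-j}|\nabla w_j|\le\mathcal K_j|w_j|$.

Consider the statement
$$\|w-S_jw\|_{L^2(\Sigma)}+\|\sigma\nabla(w-S_jw)\|_{L^2(\Sigma)}\le C_\Sigma2^{-js}\quad\text{for all }\Sigma\Subset\Omega_0,\ j\ge0.\tag{$R_s$}$$
By (4.1), $(R_0)$ holds, even with $\Sigma=\mathbb R^n$. We prove that $(R_s)$ implies $(R_{s+\alpha/4})$. Theorem 1 then follows from Sobolev embedding.

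Assume $(R_s)$. Summing the second inequality of (4.1) gives
$$\|\sqrt k(w-S_jw)\|_{L^2(\Sigma)}\lesssim2^{-j(s+1)},\qquad\|\sqrt k(w-S_jw)\|\lesssim2^{-j}.\tag{4.2}$$

**Weights.** Fix a ball $B$ centred at $x_0$ with $2B\Subset\Omega_0$. Take $\psi$ from (N), supported in $B$, with $M$ to be chosen. Below $j\ge j_0(\psi,M)$, and constants are independent of $M$ and $\psi$ unless indicated. Put $\delta=2^{-j}$ and
$$W_j=2^{j\alpha\psi/2}\big(1+2^j\operatorname{dist}(\cdot,B)\big)^{-s-1},\qquad\omega_j=2^{j\alpha\psi/2}-1,\qquad\|u\|_{(j)}=\|W_ju\|.$$
Treating $|x-y|\le2^{-j/2}$ and $|x-y|>2^{-j/2}$ separately gives
$$W_j(x)\le2W_j(y)(1+2^j|x-y|)^{s+2}.$$
So $\mathcal K_j$ is uniformly bounded for $\|\cdot\|_{(j)}$. Moreover $W_{j\pm1}\approx W_j$. Define
$$m_j=\big\|(1+j|\sigma\nabla\psi|)w_j\big\|_{(j)},\qquad E_j=\|\sigma\nabla w_j\|_{(j)}+m_j.$$
Let $\tilde m_j$ and $\tilde E_j$ be the corresponding sums over the indices $j-1,j,j+1$. The test function $\varphi=\omega_j^2w_j$ is supported in $B$ and satisfies
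$$\big\|W_j^{-1}(|\varphi|+\delta|\nabla\varphi|)\big\|\lesssim m_j,\qquad\|W_j^{-1}\sigma\nabla\varphi\|\lesssim E_j.\tag{4.3}$$

**Linearization.** Put $\Gamma(x,z)=\int_0^z\gamma(x,z')\,dz'$ and $F=f-\operatorname{div}_x\Gamma$. The equation becomes
$$\operatorname{div}\mathcal F+F(x,w)=0,\qquad\mathcal F=A(x,w)\nabla w+\Gamma(x,w).$$
The left side is bounded in $H^{-1}(\mathbb R^n)$ and vanishes on $\Omega_0$. Its image under $\Delta_j$ is therefore $O(\delta^m)$ on $B$ for every $m$. Hence
$$\int\Delta_j\mathcal F\cdot\nabla\varphi=\int\Delta_j[F(\cdot,w)]\,\varphi+O(\delta^sE_j).\tag{4.4}$$

Let $\tau=(s+\alpha/2)/(s+\alpha)<1$, $J=\lceil\tau j\rceil$, $p=S_Jw$ and $v=w-p$. Then
$$|v|\lesssim2^{-J\alpha},\qquad|\nabla p|\lesssim2^{J(1-\alpha)},\qquad|\nabla^mp|\lesssim2^{Jm}.$$
To evaluate $\Delta_j$ at a point $x$, put $c=w(x)$ and write, as functions of $y$,
$$\mathcal F=A(y,c)\nabla w+\gamma(y,c)w+Q+R,\qquad F(y,w)=F_z(y,c)w+Q_0+R_0,$$
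where
$$\begin{aligned}Q&=(A(y,p)-A(y,c))\nabla p+\Gamma(y,p)-\gamma(y,c)p,\\
Q_0&=F(y,p)-F_z(y,c)p,\\
R&=(A(y,w)-A(y,c))\nabla v+(A(y,w)-A(y,p))\nabla p+\int_p^w(\gamma(y,z)-\gamma(y,c))\,dz,\\
R_0&=\int_p^w(F_z(y,z)-F_z(y,c))\,dz.\end{aligned}$$

*The terms $Q,Q_0$.* Their derivatives of order $m$ are $O(2^{J(m+1)})$, uniformly in $c$. So $\Delta_jQ$ and $\Delta_jQ_0$ are $O(2^{J(m+1)-jm})$. As $\tau<1$, they contribute $O(\delta^sE_j)$ to (4.4).

*The terms $R,R_0$.* Let
$$\varrho=2^{-J\alpha}\big(|\sigma\nabla v|+|v|+2^J\sqrt k|v|\big).$$
By $(R_s)$ and (4.2),
$$\|\varrho\|_{(j)}\lesssim2^{j\alpha/2}2^{-J(s+\alpha)}+\delta^{s+1}\lesssim\delta^s.$$
By (S), (2.1), the symmetry of $A$ and the Hölder bound,
$$|R\cdot\eta|\lesssim(1+|x-y|/\delta)\,\varrho(y)\,|\sigma(y)\eta|,\qquad|R_0|\lesssim(1+|x-y|/\delta)\,\varrho(y).$$
Also $|\sigma(y)\eta|\lesssim(1+|x-y|/\delta)(|\sigma(x)\eta|+\delta|\eta|)$. Take $\eta=\nabla\varphi(x)$ and use (4.3). These terms also contribute $O(\delta^sE_j)$.

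*The linear terms.* Let $\kappa_j$ be the kernel of $\Delta_j$, and put $\kappa^\mu(x)=(-x)^\mu\kappa(x)/\mu!$. Taylor's formula, with a fixed $m\ge s+2$, gives
$$\Delta_j[A(\cdot,c)\nabla w](x)=\sum_{|\mu|<m}\delta^{|\mu|}\,\partial_x^\mu A(x,c)\,\nabla(\kappa_j^\mu*w)(x)+O(\delta^{m-1}).$$
In the remainder we integrated by parts and used $|w|\le1$. Expand $\Delta_j[\gamma(\cdot,c)w]$ and $\Delta_j[F_z(\cdot,c)w]$ in the same way. The Taylor remainders contribute $O(\delta^sE_j)$.

The Fourier support of $\kappa^\mu$ lies in that of $\kappa$, so $\kappa_j^\mu*w=\kappa_j^\mu*(w_{j-1}+w_j+w_{j+1})$. By (4.1),
$$\|\kappa_j^\mu*w\|_{(j)}+\delta\|\nabla(\kappa_j^\mu*w)\|_{(j)}\lesssim\tilde m_j,\qquad\|\sigma\nabla(\kappa_j^\mu*w)\|_{(j)}\lesssim\tilde E_j.$$
Consequently every term except $A(x,w)\nabla w_j$ contributes $O(\tilde m_j\tilde E_j)$. For the $A$-terms with $|\mu|=1$ this uses (2.3). For the $\gamma$-term with $\mu=0$ it uses $|\gamma\cdot\nabla\varphi|\lesssim|\sigma\nabla\varphi|$. For all other terms the first bound in (4.3) suffices.

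**Conclusion.** Put $u=\omega_jw_j$. The remaining term is
$$\int A\nabla w_j\cdot\nabla\varphi=\int A\nabla u\cdot\nabla u-\int w_j^2\,A\nabla\omega_j\cdot\nabla\omega_j,$$
and the last integral is $O(m_j^2)$. Thus (4.4) gives
$$\|\sigma\nabla u\|^2\lesssim(\tilde m_j+\delta^s)\tilde E_j.$$
Since $W_j-\omega_j=(1+2^j\operatorname{dist}(\cdot,B))^{-s-1}$, statement $(R_s)$ gives
$$E_j\lesssim\|\sigma\nabla u\|+m_j+\delta^s,\qquad m_j\le\|(1+j|\sigma\nabla\psi|)u\|+C_\psi j\delta^s.$$
We also have $\|\sigma\nabla u\|\lesssim E_j$ and, by (4.1), $\|\sqrt k\,u\|\lesssim\delta E_j$. Lemma 6 with $\lambda=2^j$ therefore yields
$$m_j\le CM^{-1/2}E_j+C_\psi j\delta^s.$$
Combining these estimates,
$$E_j\le CM^{-1/4}\tilde E_j+C_{\psi,M}\,j2^{-js}\qquad(j\ge j_0).\tag{4.5}$$

Choose $M$ so that $CM^{-1/4}\le2^{-s-4}$. Let $b_j=2^{-j(s-\alpha/4)}+\varepsilon2^j$, so that $b_{j\pm1}\le2^{s+1}b_j$. By $(R_0)$ we have $E_j\le C_\psi2^j$, so $\sup_jE_j/b_j$ is finite. By (4.5) this supremum is at most half of itself plus a constant independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $E_j\le C_{\psi,M}2^{-j(s-\alpha/4)}$.

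On $\{\psi=1\}$ we have $W_j=2^{j\alpha/2}$. So $w_j$ and $\sigma\nabla w_j$ are $O(2^{-j(s+\alpha/4)})$ in $L^2$ near $x_0$. Summing in $j$ and covering compact sets proves $(R_{s+\alpha/4})$. This completes the proof of Theorem 1. ∎

## 5. Local boundedness: proof of Theorem 2

We work in a fixed compact neighbourhood of $x_0$, and constants may depend on $w$. By symmetry it suffices to bound $w$ above.

Sobolev's inequality for $\sqrt k\,u$ and Hölder's inequality give, for compactly supported $u\in H_\sigma$ and measurable $S$,
$$\int_Sku^2\lesssim|S|^{1/n}\|u\|_\sigma^2.\tag{5.1}$$
Let $B$ be a $C^2$ function, $v=(w-B)_+$, and $\zeta\in C_c^\infty$. Test (1.1) with $\zeta^2v$ and split $A\nabla B=a\nabla B+(A-a)\nabla B$. By (U), with a constant independent of $B$ and $\zeta$,
$$\|\zeta v\|_\sigma^2\lesssim\int_{\{v>0\}}\Big((\zeta^2+|\sigma\nabla\zeta|^2)v^2+\zeta^2k|\nabla B|^2+\zeta^2v\,(LB+\gamma\cdot\nabla B+f)_+\Big).\tag{5.2}$$

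**Step 1: a power decay.** Take $\psi$ from (N). Apply (5.2) with $B=\lambda$ and $\zeta=\lambda^{\psi/n}-1$, and put $u=\zeta(w-\lambda)_+$. Since $|\{w>\lambda\}|\lesssim\lambda^{-2}$,
$$\|u\|_\sigma^2\le C\int\big(1+(\log\lambda^{1/n})^2|\sigma\nabla\psi|^2\big)u^2+C_\psi(\log\lambda)^2.$$
By (5.1) and Lemma 6 with parameter $\lambda^{1/n}$, the first term is at most $CM^{-1}\|u\|_\sigma^2$. For large $M$ we get $\|u\|_\sigma\lesssim\log\lambda$. Hence, on a neighbourhood $V$ of $x_0$ where $\psi=1$,
$$\int_V(w-\lambda)_+^2\lesssim\lambda^{-1/n}\quad\text{for large }\lambda.\tag{5.3}$$

Now apply Lemma 6 with one fixed value of $\lambda$. If $M$ is large enough, it shows that for $\zeta$ supported in $V$ the term $\zeta^2v^2$ in (5.2) can be replaced by $Ck\zeta^2v^2$.

**Step 2: iteration.** Fix a cutoff $\zeta$ at $x_0$ supported in $V$. Put $P=7n$ and $Q=1+n(P+7)$. Take a new $\psi$ from (N), supported in the interior of $\{\zeta=1\}$, and set
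$$\Psi_\lambda=\lambda^{Q(1-\psi)}(4-e^{\chi_\lambda})\ge1.$$
For large $\lambda$ we have $|\nabla\Psi_\lambda|\lesssim\lambda\Psi_\lambda$ and $|\nabla^2\Psi_\lambda|\lesssim\lambda^2\Psi_\lambda$.

Let $C_0$ be the constant in (U). In computing $L\Psi_\lambda$, the negative term containing $|\sigma\nabla\chi_\lambda|^2$ absorbs the terms linear in $\sigma\nabla\chi_\lambda$. This gives
$$\frac{L\Psi_\lambda+C_0(|\sigma\nabla\Psi_\lambda|+\Psi_\lambda)}{\lambda^{Q(1-\psi)}}\le-e^{\chi_\lambda}L\chi_\lambda+C\big(1+(\log\lambda)^2|\sigma\nabla\psi|^2+(\log\lambda)|L\psi|\big),$$
with $C$ independent of $\psi$. For large $M$, the right side is at most $e\lambda k$ on $\operatorname{supp}\psi$.

For $l\ge1$ and large $\lambda_0$, let
$$\lambda_j=2^j\lambda_0,\qquad B_j=l\sum_{i=0}^j2^{-i}\Psi_{\lambda_i},\qquad v_j=(w-B_j)_+,\qquad Y_j=\|\zeta v_j\|_\sigma^2.$$
Then
$$LB_{j+1}+\gamma\cdot\nabla B_{j+1}+f\lesssim\lambda_j^2\,(k+\mathbf 1_{\{\psi=0\}})B_{j+1}.$$
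On $S_j=\{v_{j+1}>0\}$ we have $v_j\ge l2^{-j-1}\Psi_{\lambda_{j+1}}$, so $1\le B_{j+1}\lesssim2^jv_j$ there. Hence (5.2) gives
$$Y_{j+1}\lesssim\lambda_j^4\Big(\int_{S_j\cap\{\psi>0\}}k(\zeta v_j)^2+\int_{V\cap\{\psi=0\}}v_j^2\Big).$$
We have $|S_j\cap\{\psi>0\}|\lesssim4^jY_j$, and $B_j\ge\lambda_j^{Q-1}$ where $\psi=0$. By (5.1) and (5.3),
$$Y_{j+1}\le C\lambda_j^6\big(Y_j^{1+1/n}+\lambda_j^{-P-7}\big),$$
with $C$ independent of $j,l,\lambda_0$.

Fix a large $\lambda_0\ge2^{P+1}C$. By dominated convergence $Y_0\to0$ as $l\to\infty$, so we can fix $l$ with $Y_0\le\lambda_0^{-P}$. Induction gives $Y_j\le\lambda_j^{-P}\to0$. Therefore $w\le\sup_jB_j\le8l$ a.e. on $\{\psi=1\}$. ∎

## 6. The geometric condition

### Proof of Proposition 3

Write $N=\log\lambda$. The functions $\chi_\lambda$ below have $C^2$ norms bounded by a power of $N$ on a fixed neighbourhood of $\operatorname{supp}\psi$. Multiplying by a fixed cutoff extends them to $\mathbb R^n$ with the required bounds.

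**(a)** Choose a unit vector $\xi$ with $\xi\cdot a(x_0)\xi>0$, and put $\chi^0=((x-x_0)\cdot\xi)^2/(2r^2)$. For small $r$ we have $0\le\chi^0\le\frac12$ and $L\chi^0\ge M+2$ on $B(x_0,r)$. Take $\psi$ supported in this ball with $Q:=a\nabla\psi\cdot\nabla\psi\le C_\psi k$. Constants may now depend on $\psi$ and $M$.

We claim that
$$(L\psi)^2\le\tfrac n2LQ+C\sqrt Q.\tag{6.1}$$
Rotate coordinates so that $a$ is diagonal at the point considered, and put $Z=a\nabla\psi$. By Cauchy–Schwarz, $F_i=a^{ii}Q-Z_i^2\ge0$ everywhere.

A nonnegative $F\in C_c^\infty$ satisfies $\partial_i^2F\ge-C\sqrt F$, because $0\le2F+s^2\partial_i^2F+Cs^4$ for all $s$. Apply this to $F_i$, using $|\nabla Q|+|Z|\lesssim\sqrt Q$:
$$2(\partial_iZ_i)^2\le a^{ii}\partial_i^2Q+C\sqrt Q.$$
Since $L\psi=\sum_i\partial_iZ_i$, summing in $i$ proves (6.1).

Let $R=nM^2N^2/2$. Take $\eta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and put
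$$\chi_\lambda=\chi^0+RQ\,\eta(R^2Q).$$
The second term lies between $0$ and $2/R$. Where $R^2Q<1$, (6.1) gives
$$L\chi_\lambda\ge M+2+(MNL\psi)^2-CR\sqrt k\ge M+MN|L\psi|-CR^2k.$$
Since $MN^2Q\le CN^2k$, (1.2) holds there for large $\lambda$. Where $R^2Q\ge1$ we have $\lambda k\gtrsim\lambda/R^2$, which dominates every power of $N$. This proves (a).

**(b)** Take any cutoff $\psi$ with support so small that $\sigma\nabla d\ne0$ and the lower bound for $k$ hold on it. Let $\Xi\in C_c^\infty(\mathbb R;[0,1])$ equal $s^2/2$ on $[-1,1]$, and put $\chi_\lambda=\Xi(Nd/\varepsilon)$.

Where $|d|\le\varepsilon/N$,
$$L\chi_\lambda=(N/\varepsilon)^2\big(|\sigma\nabla d|^2+d\,Ld\big)\gtrsim(N/\varepsilon)^2.$$
For a small fixed $\varepsilon$ this exceeds the right side of (1.2). Where $|d|\ge\varepsilon/N$, the hypothesis with $\varepsilon/2$ gives $\lambda k\gtrsim\lambda^{1/2}$, which dominates every power of $N$. This proves (b).

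**The hypotheses of [RSW].** Since $\min_ik^i\approx\lambda_{\min}(A)$, they imply (S). Also $a\ne0$. By Friedrichs' lemma, weak solutions in their sense are locally bounded weak solutions in ours.

Given one of their boxes, let $\psi=\prod_j\psi_j(x_j)$, where $\psi_j=1$ on the $j$-th side and is supported in a slightly larger interval. Then $\partial_j\psi$ is supported near the two faces normal to the $j$-th axis. There $k^i(\cdot,0)\gtrsim1$ for all $i\ne j$, so $k^j(\cdot,0)\lesssim k$. Thus
$$|\sigma\nabla\psi|^2\lesssim\sum_jk^j(\cdot,0)(\partial_j\psi)^2\lesssim k,$$
which is (a). ∎

### Proof of Corollary 4

In both parts $|b_z|\le Cb$ gives (S).

**(i)** Suppose $b(\cdot,0)$ vanishes identically on no horizontal segment. Then each point lies inside arbitrarily small rectangles with $b(\cdot,0)>0$ on the vertical sides. The product cutoff above verifies Proposition 3(a), and Theorem 1 applies.

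Conversely, suppose $b(\cdot,0)$ vanishes on a segment of $\{x_2=c\}$. Near an interior point of that segment, $w=\mathbf 1_{\{x_2>c\}}$ satisfies $\sigma\nabla w=0$. It is a discontinuous weak solution.

**(ii)** Proposition 3(b), with $d=x_1$, applies on $\{x_1=0\}$, and 3(a) applies elsewhere. This gives sufficiency.

Necessity is essentially due to [KuS]. We recall the standard construction, to check that it gives a solution in our class. If the limit condition fails, there are $c>0$ and $r_j\downarrow0$ with $b\le e^{-2c/r_j}$ on $[-r_j,r_j]$. Put $\lambda_j=e^{c/r_j}$, and pass to a subsequence with $\lambda_{j+1}\ge2\lambda_j$.

Let $\phi_j>0$ be the first Dirichlet eigenfunction of $-\partial_1^2+\lambda_j^2b$ on $(-1,1)$. Its eigenvalue satisfies $\mu_j^2\le1+\pi^2/(4r_j^2)$, so $\mu_j\lesssim\log\lambda_j$. Since $b$ is even and monotone in $|x_1|$, we may normalize $\phi_j(0)=\max\phi_j=1$. For large $m$,
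$$w=\sum_j\lambda_j^{-m}\phi_j(x_1)\cos(\lambda_jx_2)\,e^{\mu_jx_3}$$
is a bounded $C^2$ solution on $(-1,1)^3$. The function $w(0,\cdot,0)$ is the Fourier transform of a positive measure with infinite $2m$-th moment, so it is not smooth at $0$. ∎

## References

[BM] D. Bell, S.-E. Mohammed, *An extension of Hörmander's theorem for infinitely degenerate second-order operators*, Duke Math. J. 78 (1995).

[Bo] J.-M. Bony, *Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires*, Ann. Sci. École Norm. Sup. 14 (1981).

[Ch] M. Christ, *Hypoellipticity in the infinitely degenerate regime*, in Complex Analysis and Geometry, de Gruyter, 2001.

[F] V. S. Fediĭ, *On a criterion for hypoellipticity*, Math. USSR Sb. 14 (1971).

[Fr] K. O. Friedrichs, *The identity of weak and strong extensions of differential operators*, Trans. Amer. Math. Soc. 55 (1944).

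[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[KRSS1] L. Korobenko, C. Rios, E. Sawyer, R. Shen, *Local boundedness, maximum principles, and continuity of solutions to infinitely degenerate elliptic equations with rough coefficients*, Mem. Amer. Math. Soc. 269 (2021), no. 1311. See also arXiv:1608.01630 and arXiv:1703.00774.

[KRSS2] L. Korobenko, C. Rios, E. Sawyer, R. Shen, *Regularity for infinitely degenerate inhomogeneous elliptic equations, Part II: a lower half-Harnack inequality and continuity*, arXiv:1506.09203.

[KS] L. Korobenko, E. Sawyer, *Continuity of infinitely degenerate weak solutions via the trace method*, J. Funct. Anal. 281 (2021), 109170.

[KuS] S. Kusuoka, D. Stroock, *Applications of the Malliavin calculus II*, J. Fac. Sci. Univ. Tokyo 32 (1985).

[Mo] Y. Morimoto, *A criterion for hypoellipticity of second order differential operators*, Osaka J. Math. 24 (1987).

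[RSW] C. Rios, E. Sawyer, R. Wheeden, *Hypoellipticity for infinitely degenerate quasilinear equations and the Dirichlet problem*, J. Anal. Math. 119 (2013), 1–62; arXiv:1103.3030.

[SV] D. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
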